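# Exact relative entropy and Fisher information for the empirical distributions of a sequentially measured quantum system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The information in the empirical distributions of a quantum measurement record has so far been computed by treating these distributions as Gaussian. We remove this assumption for every finite-dimensional mixing instrument, by means of a local limit theorem. The relative entropy to a Markov model is the Gaussian measure of Smiga and Landi plus two further terms. One is a constant fixed by the symmetries and string order of the Kraus operators. The other is $\frac12\log N$ for each conservation law that the Markov model misses. For the Fisher information, the Gaussian formula is always exact to leading order. As the sequence length grows, it increases to the Fisher information rate of the complete record, and this convergence can be arbitrarily slow.

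## I. Introduction

A quantum system that is measured repeatedly, without being reset, produces a correlated string of outcomes. A simple summary of this string is the *empirical distribution* ED$L$, the histogram of its substrings of length $L$. Smiga and Landi [1] computed the covariance of ED$L$ for a general quantum instrument. From it they built a measure of correlations, $\mathcal I_L^m$, as the relative entropy between the laws of ED$L$ under the true process and under its order-$m$ Markov approximation. The same covariance gives a formula for the Fisher information of ED$L$ [1,2]. Both calculations assume that ED$L$ is Gaussian.

Central limit theorems are known for outcome counts [3,4] and for ED$L$ [5], as are Edgeworth series for matrix product states [6]. They do not justify these calculations. Relative entropy and Fisher information depend on the probabilities of individual histograms, which convergence in distribution does not control.

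In this paper we determine those probabilities (Theorem 1) and obtain two main results.

First, we find the exact relative entropy up to an error $O(N^{-1/2})$, where $N$ is the number of substrings counted (Theorem 2). This gives a necessary and sufficient condition for $\mathcal I_L^m$ to be its limit. The condition fails in the solvable example of Ref. [1], where the missing term can exceed $\mathcal I_L^m$ itself.

Second, we prove that the Gaussian formula for the Fisher information is exact to leading order, and that it increases with $L$ to the information rate of the complete record (Theorem 3). Finding that rate was posed as an open problem by Guţă [7]. It has been treated for finite Markov order [8], for unifilar presentations [9], and for hidden Markov models under regularity conditions [10]. We need only mixing and one derivative.

Several ingredients come from earlier work. The local limit theorem for classical finite chains is due to Kolmogorov [11], and we use Nagaev's spectral method [12]. Recent versions for inhomogeneous chains, with applications to disordered quantum trajectories, are in Ref. [13]. The link between the peripheral spectrum, symmetry and string order is due to Pérez-García *et al.* [14]. Takano [15] derived entropy asymptotics from a local limit theorem for independent sums. Symmetry terms similar to ours occur in the entanglement asymmetry of matrix product states [16]. To our knowledge, Theorem 2 is new even for classical hidden Markov models.

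Section II fixes the setting, and Sec. III describes the law of ED$L$. Sections IV and V treat the relative entropy and the Fisher information. Examples are in Sec. VI and conclusions in Sec. VII. The longer proofs are in the appendices.

## II. Important concepts

### A. Sequential quantum measurements

An *instrument* is a finite family of completely positive maps $\mathcal M_x$ on a finite-dimensional system, whose sum $\mathcal M$ preserves the trace. Quantum jumps without time tags are a special case [1].

As in Ref. [1], we assume that the instrument is *mixing*: $\mathcal M^n\rho\to\rho_*$ for every state $\rho$. The steady state $\rho_*$ need not have full rank, and $\mathcal M$ need not be diagonalizable. The system starts in $\rho_*$, so the record $X_1,X_2,\dots$ is stationary, with law
$$P(x_1\dots x_n)=\operatorname{Tr}\mathcal M_{x_n}\cdots\mathcal M_{x_1}\rho_* .$$
Mixing is exponentially fast. Throughout, $\eta<1$ is a constant that may change from line to line.

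### B. Empirical distributions

Fix $L$, and let $W$ be the set of words $w$ of length $L$ with $p_w=P(w)>0$. A record of length $N+L-1$ has $N$ *windows* $Y_j=X_j\dots X_{j+L-1}$. Let $C\in\mathbb Z^W$ count them, so that ED$L$ is $C/N$. Exponential decay of correlations gives
$$\mathbb E\,C=Np,\qquad \operatorname{Cov}(C)=N\Sigma+O(1),$$
where $\Sigma$ is the matrix computed in Ref. [1]. We write $\Sigma^+$ for its Moore–Penrose inverse, $\overline{\det}\,\Sigma$ for the product of its nonzero eigenvalues, and $\mathbf 1$ for the vector of ones.

### C. Relative entropy and Fisher information

Let $Q$ be the stationary order-$m$ Markov process with the same $(m+1)$-block probabilities as $P$. Its quantities carry a subscript $Q$. We study
$$\mathcal D_N=\sum_c P(C=c)\log\frac{P(C=c)}{Q(C=c)} .$$
For $L\le m+1$ the two means agree, and the Gaussian measure of Ref. [1] is
$$\mathcal I_L^m=\frac12\left[\log\frac{\overline{\det}\,\Sigma_Q}{\overline{\det}\,\Sigma}+\operatorname{Tr}(\Sigma_Q^+\Sigma)-\operatorname{rank}\Sigma\right].\tag{1}$$
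This is the relative entropy of two centered Gaussians when $\Sigma$ and $\Sigma_Q$ have the same range. We keep (1) as the definition in all cases.

If the instrument depends on a parameter $\theta$, a statistic $T$ has Fisher information $F(T)=\sum_t\dot P(t)^2/P(t)$. The dot denotes $\partial_\theta$, and the sum is over $P(t)>0$. The Gaussian prediction [1,2] is $F(C)\approx Nf_L$, where
$$f_L=\dot p^{\mathrm T}\Sigma^+\dot p .\tag{2}$$

## III. The law of the empirical distribution

The windows are themselves the output of a mixing instrument whose steady state $\omega$ has full rank (Appendix A). Fix such a *reduced instrument*, with Kraus operators $K_a$ carrying labels $w(a)\in W$. For $L=1$, one just restricts the original Kraus operators to the support of $\rho_*$.

Call a string $a_1\dots a_n$ *closed* if $\operatorname{Tr}K_{a_n}\cdots K_{a_1}\neq0$. Let $\Lambda\subseteq\mathbb Z^W$ be the group generated by the label counts of closed strings, and set
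$$\Lambda_0=\{c\in\Lambda:\mathbf 1\cdot c=0\},\qquad V=\operatorname{span}_{\mathbb R}\Lambda_0,\qquad r=\dim V .$$
Let $v$ be the $r$-dimensional volume of a unit cell of $\Lambda_0$, and write $[c]$ for the class of $c$ modulo $\Lambda$. The group dual to $\mathbb Z^W/\Lambda$ is
$$\Gamma=\{\gamma\in(\mathbb R/2\pi\mathbb Z)^W:\ e^{i\gamma\cdot c}=1\text{ for all }c\in\Lambda\}.$$

**Lemma 1.**

(i) *For each $\gamma\in\Gamma$ there is a unitary $U_\gamma$, unique up to a phase, such that*
$$e^{i\gamma_{w(a)}}U_\gamma K_a=K_aU_\gamma\quad\text{for all }a.\tag{3}$$

(ii) *There is a finitely supported probability distribution $\beta$ on $\mathbb Z^W/\Lambda$ with*
$$\sum_b\beta(b)e^{i\gamma\cdot b}=|\operatorname{Tr}\omega U_\gamma|^2,\qquad\gamma\in\Gamma.\tag{4}$$
*For every $N$, the class $[C]$ lies in the support of $\beta$ almost surely. Its law is $\beta+O(\eta^N)$.*

(iii) *The group $\Lambda$ contains a vector $c^*$ with $\mathbf 1\cdot c^*=1$, and the range of $\Sigma$ is $V$.*

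Thus $\Gamma$ is the group of phase symmetries of the Kraus operators, and (4) is a string order parameter in the sense of Ref. [14]. Part (iii) identifies the null space of the covariance matrix, which can be larger than the span of $\mathbf 1$ even for $L=1$.

Call $c\in\mathbb Z^W$ *admissible* if $\mathbf 1\cdot c=N$ and $\beta([c])>0$. Write $z=(c-Np)/\sqrt N$.

**Theorem 1.** *Uniformly over admissible $c$ with $|z|\le N^{1/8}$,*
$$P(C=c)=\frac{v\,\beta([c])\;e^{-z^{\mathrm T}\Sigma^+z/2}}{\sqrt{(2\pi N)^r\,\overline{\det}\,\Sigma}}\left[1+O\!\left(\frac{1+|z|^3}{\sqrt N}\right)\right].\tag{5}$$
*Moreover, there is $\epsilon>0$ such that $P(|C-Np|>t\sqrt N)=O(e^{-\epsilon t^2})$, uniformly in $N$ and $t\ge0$.*

The proofs are in Appendices A and B. The law of ED$L$ is a Gaussian envelope multiplied by a pattern $\beta$, which does not fade as $N$ grows.

## IV. Relative entropy to Markov models

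Let $L\le m+1$. Form the graph whose vertices are the $m$-words $u$ with $P(u)>0$. For each word $ux$ with $P(ux)>0$, draw an edge from $u$ to the last $m$ symbols $u'$ of $ux$, and label it by the last $L$ symbols of $ux$.

Since $P$ is mixing, any two vertices are joined by paths of every large length. Hence the operators $\sqrt{P(ux)/P(u)}\,|u'\rangle\langle u|$ form a reduced instrument for $Q$. Its closed strings are the closed paths of the graph, and they define $\Lambda_Q,\Gamma_Q,r_Q,v_Q$ and $\beta_Q$. Let $H$ denote Shannon entropy.

**Theorem 2.** *For every mixing instrument and every $L\le m+1$,*
$$\boxed{\;\mathcal D_N=\frac{r_Q-r}{2}\log(2\pi N)+\mathcal I_L^m+\Delta+O(N^{-1/2}),\;}\tag{6}$$
*where $r\le r_Q$ and*
$$\Delta=\log\frac{v}{v_Q}-H(\beta)+H(\beta_Q).$$
*If $r=r_Q$, then $v/v_Q$ equals the index $J=[\Lambda_Q:\Lambda]$, and $0\le\Delta\le\log J$. The limit of $\mathcal D_N$ is $\mathcal I_L^m$ if and only if $r=r_Q$ and $\operatorname{Tr}\omega U_\gamma=0$ for all $\gamma\in\Gamma\setminus\Gamma_Q$.*

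*Proof.* We first compare the lattices. A Kraus product with nonzero trace is not nilpotent. Because $\omega>0$, every repetition of a closed string then has positive probability. The corresponding periodic word is a closed path of the graph with the same counts. Hence $\Lambda\subseteq\Lambda_Q$, $\Gamma_Q\subseteq\Gamma$ and $r\le r_Q$.

Next we compare $\beta$ and $\beta_Q$. For $\gamma\in\Gamma_Q$, the phases $e^{i\gamma_w}$ multiply to one around every closed path. So there is a unit-modulus function $\psi$ on the vertices with $e^{i\gamma_w}=\psi(u)\overline{\psi(u')}$ on each edge. Under both $P$ and $Q$, therefore,
$$e^{i\gamma\cdot C}=\psi(u_0)\overline{\psi(u_N)},$$
where $u_0$ and $u_N$ are the $m$-blocks at the two ends of the path. By mixing, the expectation tends to $|\mathbb E\psi|^2$, and this number is the same for both laws. By Lemma 1(ii), $\beta_Q$ is the image of $\beta$ under $\mathbb Z^W/\Lambda\to\mathbb Z^W/\Lambda_Q$.

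We now average the logarithm of (5) under $P$, once for each law. The region $|z|>N^{1/8}$ has probability $\epsilon_N=O(e^{-\epsilon N^{1/4}})$, and it is negligible for both averages:

- There are at most $(N+1)^{|W|}$ histograms, so the region contributes at most $\epsilon_N\log[(N+1)^{|W|}/\epsilon_N]$ to $H(C)$.
- A string that is possible under $P$ has $Q$-probability at least $e^{-O(N)}$. So the region contributes $O(N\epsilon_N)$ to $-\mathbb E\log Q(C)$.

In the remaining region we use $\mathbb E|z|^3=O(1)$, $\mathbb E\,zz^{\mathrm T}=\Sigma+O(1/N)$ and Lemma 1(ii). This gives
$$H(C)=\tfrac r2\log(2\pi N)+\tfrac12\log\overline{\det}\,\Sigma+\tfrac r2-\log v+H(\beta)+O(N^{-1/2}),$$
$$-\mathbb E\log Q(C)=\tfrac{r_Q}2\log(2\pi N)+\tfrac12\log\overline{\det}\,\Sigma_Q+\tfrac12\operatorname{Tr}(\Sigma_Q^+\Sigma)-\log v_Q+H(\beta_Q)+O(N^{-1/2}).$$
Subtracting proves (6).

Finally, let $r=r_Q$. Both lattices contain $c^*$, so $v/v_Q=J$. Each class modulo $\Lambda_Q$ splits into $J$ classes modulo $\Lambda$, and $H(\beta)-H(\beta_Q)$ is the conditional entropy of this splitting. It lies in $[0,\log J]$, and equals $\log J$ exactly when $\beta$ is invariant under translation by $\Lambda_Q/\Lambda$. That invariance holds exactly when the Fourier transform (4) vanishes outside $\Gamma_Q$. ∎

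In particular, the formula of Ref. [1] is exact whenever $\Lambda=\Lambda_Q$.

The case $L>m+1$ reduces to Theorem 2. Let $Q'$ be the approximation of order $L-1$, and put
$$\ell_w=\log\frac{P(w_L|w_1\dots w_{L-1})}{P(w_L|w_{L-m}\dots w_{L-1})}.$$
Every string with counts $c\in\mathbb Z^W$ has $\log(Q'/Q)=\ell\cdot c+O(1)$, so the same holds for the event $C=c$. Averaging gives
$$\mathcal D_N=N(h_{m+1}-h_L)+\mathcal D_N'+O(1),$$
where $h_k=H(X_k|X_1\dots X_{k-1})$ and $\mathcal D'_N$ is given by (6) with $Q'$ in place of $Q$.

## V. Fisher information

Let the instrument be defined for $\theta$ in an open interval, and let it be mixing and differentiable at the point considered. The steady state is then unique nearby and differentiable at that point. Write $F_n=F(X_1\dots X_n)$.

**Theorem 3.**

(a) *For every $L$, the exact Fisher information of ED$L$ satisfies $F(C)/N\to f_L$.*

(b) *The rate $f=\lim_nF_n/n$ exists and is finite, and $f_L$ increases to $f$ as $L\to\infty$.*

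The proof is in Appendix C. By (a), the pattern $\beta$ that changes the relative entropy has no effect on the leading Fisher information. By (b), the order of the outcomes carries no information at order $N$ beyond what finite histograms capture. The rate of the complete record is the increasing limit of the finite matrix expressions (2).

## VI. Examples

### A. Amplitude-damped qubit

The solvable example of Ref. [1] is amplitude damping alternated with bit flips. Up to a phase,
$$K_0=\begin{pmatrix}0&1\\ \sqrt{1-\lambda}&0\end{pmatrix},\qquad K_1=\begin{pmatrix}\sqrt\lambda&0\\0&0\end{pmatrix},\qquad 0<\lambda<1 .$$
Take $L=1$. The strings $00$ and $1$ are closed, and no string with an odd number of zeros is closed. Thus $\Lambda=\{c:c_0\text{ even}\}$, and the nontrivial symmetry is $U=\sigma_z$. Since $\omega=\operatorname{diag}(1,1-\lambda)/(2-\lambda)$,
$$s:=\operatorname{Tr}\omega\sigma_z=\frac{\lambda}{2-\lambda},\qquad\beta=\left(\frac{1+s^2}2,\frac{1-s^2}2\right).$$
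For every $m$, the words $0^{m+1}$ and $1^{m+1}$ are possible. They give loops in the graph, so $\Lambda_Q=\mathbb Z^2$ and
$$\Delta=\tfrac12\left[(1+s^2)\log(1+s^2)+(1-s^2)\log(1-s^2)\right].$$

Ref. [1] finds $\mathcal I_1^0=\frac12[s-\log(1+s)]$. At $\lambda=4/5$ these expressions give $\mathcal I_1^0\approx0.078$ and $\Delta\approx0.102$. The true limit is more than twice the Gaussian value.

Because $\Delta$ does not depend on $m$, the limit is at least $\Delta$ at every Markov order. Counts of single symbols therefore keep this process a fixed distance from all of its Markov approximations.

### B. Qubit with a conserved charge

Let $K_\pm=\sqrt g\,\sigma^\pm$ and $K_0=\sqrt{1-g}\,\mathbb 1$, with $0<g<1$ and $L=1$. Here $\Lambda=\{c:c_+=c_-\}$, so $r=1$.

No Markov approximation respects this conservation law. From the vertex $0^m$, emitting any one symbol and then $m$ zeros is a closed path. Hence $\Lambda_Q=\mathbb Z^3$, and for every $m$,
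$$\mathcal D_N=\tfrac12\log N+O(1).$$

For $m=0$ we have $v=\sqrt6$, $v_Q=\sqrt3$, $\beta=(\frac14,\frac12,\frac14)$ and $\mathcal I_1^0=\frac12\log(g/2)$. Equation (6) becomes
$$\mathcal D_N=\tfrac12\log(\pi gN/4)+O(N^{-1/2}).$$
The constant can be checked directly. The number $n$ of jumps is binomial under both laws. Given $n$, the signs alternate under $P$ and are independent under $Q$. By Stirling's formula, the conditional divergence is asymptotically $\frac12\log(\pi n/2)$ for even $n$, and smaller by $\log2$ for odd $n$.

### C. Arbitrarily slow convergence of the Fisher information

Take a classical bit $b$ and a qubit with basis $|\pm\rangle$. Each step applies a real rotation to the qubit, by an angle $\theta$ if $b=0$ and by a known angle $\alpha$ if $b=1$. With probability $\frac12$ the output is then $0$. Otherwise the qubit is measured, its sign is output, it is reset to $|+\rangle$, and the bit is flipped.

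From any state, two steps reach each of the states $|b,+\rangle$ with probability at least $\frac14$. The instrument is therefore mixing.

**Proposition 1.** *For every sequence $\epsilon_L\to0$, there are $\theta$ and $\alpha$ such that $f-f_L>\epsilon_L$ for infinitely many $L$.*

The proof is in Appendix D. So no general rate can be added to Theorem 3(b), even for analytic families in dimension four.

## VII. Conclusion

The covariance matrix of ED$L$ determines its Fisher information to leading order, but it does not determine its relative entropy to a Markov model. The relative entropy also depends on a lattice and a boundary distribution, and both can be read off from the Kraus operators.

Our results assume mixing, a stationary start and finitely many outcomes. The error terms are for fixed $L$ and $m$. Periodic and reducible instruments, such as the spin-conserving chain discussed in Ref. [1], are not covered.

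## Appendix A: Symmetries of the reduced instrument

### 1. Construction

Following the idea of Ref. [5], we add a register holding the last $L-1$ outcomes. For each word $w$ and each Kraus operator $M$ of $\mathcal M_{w_L}$, take the operator
$$M\otimes|w_2\dots w_L\rangle\langle w_1\dots w_{L-1}|$$
with label $w$. After $n\ge L-1$ steps, a state with system marginal $\rho$ becomes $\sum_u\mathcal M_u\mathcal M^{n-L+1}\rho\otimes|u\rangle\langle u|$, where $\mathcal M_u$ is the composition along $u$.

This instrument is therefore mixing, and its stationary output is the sequence of windows. Each Kraus operator satisfies $K\omega K^\dagger\le\omega$, so it preserves the support of the steady state $\omega$. Restricting to that support gives a reduced instrument.

For $k\in\mathbb C^W$, define
$$\mathcal T_k(A)=\sum_ae^{ik_{w(a)}}K_a^\dagger AK_a,\qquad\chi_N(k)=\mathbb E\,e^{ik\cdot C}=\operatorname{Tr}\omega\,\mathcal T_k^N(\mathbb 1).$$
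Mixing says that $\mathcal T_0^N(A)=\operatorname{Tr}(\omega A)\mathbb 1+O(\eta^N)$.

### 2. Proof of Lemma 1

*Peripheral eigenvalues.* This step is Lemma 1 of Ref. [14]. Let $k$ be real and $\mathcal T_k(A)=\mu A$ with $A\ne0$. The operators $Z_a=e^{ik_{w(a)}}AK_a-\mu K_aA$ satisfy
$$\sum_aZ_a^\dagger Z_a=\mathcal T_0(A^\dagger A)-|\mu|^2A^\dagger A .$$
Taking the expectation in $\omega$ shows that $|\mu|\le1$.

If $\mu=e^{it}$ with $t$ real, then all $Z_a$ vanish. So $A^\dagger A$ is fixed by $\mathcal T_0$ and is a scalar. Thus $A$ is proportional to a unitary that obeys (3) with $\gamma=k-t\mathbf 1$. Applying (3) along a closed string and taking the trace gives $k-t\mathbf 1\in\Gamma$.

*Part (i).* The trace of $\mathcal T_k^n$ as a linear map is
$$\sum_{a_1\dots a_n}e^{ik\cdot c(a_1\dots a_n)}\,|\operatorname{Tr}K_{a_n}\cdots K_{a_1}|^2,\tag{A1}$$
where $c(\cdot)$ denotes the label counts. For $\gamma\in\Gamma$, all powers of $\mathcal T_\gamma$ and $\mathcal T_0$ therefore have equal traces. So $\mathcal T_\gamma$ has the eigenvalue 1, and the previous step supplies $U_\gamma$. If $U$ and $U'$ both obey (3), then $U^\dagger U'$ commutes with every $K_a$. It is then fixed by $\mathcal T_0$, and hence is a scalar.

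*Part (ii).* By uniqueness, $\gamma\mapsto U_\gamma\otimes\overline{U_\gamma}$ is a unitary representation of $\Gamma$. It is continuous because its graph is compact. Decompose it as $\sum_{b\in B}e^{i\gamma\cdot b}\Pi_b$, with $B\subseteq\mathbb Z^W/\Lambda$ finite and nonzero orthogonal projections $\Pi_b$. Then
$$\beta(b)=\operatorname{Tr}[(\omega\otimes\overline\omega)\Pi_b]$$
satisfies (4). It is positive on $B$ because $\omega>0$.

Equation (3) gives $\mathcal T_{k+\gamma}(U_\gamma A)=U_\gamma\mathcal T_k(A)$ for all complex $k$. Hence
$$\chi_N(\gamma+k)=\operatorname{Tr}\big[\omega\,U_\gamma\mathcal T_k^N(U_\gamma^\dagger)\big].\tag{A2}$$
At $k=0$, this is a linear combination of entries of $U_\gamma\otimes\overline{U_\gamma}$. It contains only characters in $B$, so $[C]\in B$ almost surely. It also equals $|\operatorname{Tr}\omega U_\gamma|^2+O(\eta^N)$, which gives the law of $[C]$.

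*Part (iii).* At $k=0$, the sum (A1) tends to 1. So there are closed strings of all large lengths, and a difference of two count vectors gives $c^*$.

Since $B$ is finite, $C$ stays within a bounded distance of the span of $\Lambda$. Thus $p$ lies in that span, and $p-c^*\in V$. It follows that
$$\operatorname{dist}(c-Np,V)=O(1)\quad\text{for all admissible }c.\tag{A3}$$
In particular, the range of $\Sigma$ lies in $V$.

For the converse we write the variance as a sum of squares (compare Ref. [17]). Given $\kappa\in\mathbb R^W$, put
$$g_w=\kappa_w-\kappa\cdot p,\qquad A=\sum_{n\ge0}\mathcal T_0^n\Big(\sum_ag_{w(a)}K_a^\dagger K_a\Big),\qquad Z_a=(g_{w(a)}+A)K_a-K_aA .$$
Then $\sum_aK_a^\dagger(g_{w(a)}+A)K_a=A$, and so
$$\sum_a\operatorname{Tr}\omega Z_a^\dagger Z_a=\mathbb E\,g_{Y_1}^2+2\sum_{n\ge1}\mathbb E\,g_{Y_1}g_{Y_{1+n}}=\kappa^{\mathrm T}\Sigma\kappa .$$
If this vanishes, then $g_{w(a)}K_a=[K_a,A]$ for all $a$. A Kraus product $K$ with counts $c$ then obeys $(g\cdot c)K=[K,A]$. Taking the trace gives $g\perp\Lambda$, and so $\kappa\perp V$. ∎

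## Appendix B: Proof of Theorem 1

The eigenvalue 1 of $\mathcal T_0$ is simple and dominant. By analytic perturbation theory there is $\delta>0$ such that, for complex $|\zeta|\le2\delta$ and $\|A\|\le1$,
$$\mathcal T_\zeta^N(A)=e^{N\phi(\zeta)}\big[\operatorname{Tr}(\omega A)\mathbb 1+O(|\zeta|)\big]+O(\eta^N),\tag{B1}$$
with $\phi$ analytic. Near zero, $N^{-1}\log\chi_N\to\phi$ uniformly, so
$$\phi(\zeta)=ip\cdot\zeta-\tfrac12\zeta^{\mathrm T}\Sigma\zeta+O(|\zeta|^3).$$
For small real $s$, this gives $\mathbb E\,e^{s\cdot(C-Np)}=O(e^{O(N|s|^2)})$. Chernoff's bound, together with $|C-Np|\le2N$, proves the tail estimate.

For any real $s$, Fourier inversion gives
$$P(C=c)=\int dk\;e^{-i(k-is)\cdot c}\chi_N(k-is),$$
with normalized Haar measure on the torus. The subgroup $\Gamma+\mathbb R\mathbf 1$ is the annihilator of $\Lambda_0$. The quotient by it is $V/2\pi\Lambda_0^*$, where $\Lambda_0^*$ is the dual lattice in $V$. This quotient has a centered unit cell $\mathcal F$ of volume $(2\pi)^r/v$.

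The integrand is invariant under shifts along $\mathbf 1$, because $\mathbf 1\cdot c=N$. Using (A2), and writing $\zeta=\kappa-is$, we get
$$P(C=c)=\frac v{(2\pi)^r}\int_{\mathcal F}d\kappa\;e^{-i\zeta\cdot c}\int_\Gamma d\gamma\;e^{-i\gamma\cdot c}\operatorname{Tr}\big[\omega U_\gamma\mathcal T_\zeta^N(U_\gamma^\dagger)\big].\tag{B2}$$
Choose $s=\Sigma^+z/\sqrt N$. Then $s\in V$ and $|s|=O(N^{-3/8})$.

For nonzero $\kappa\in\mathcal F$, Appendix A shows that $\mathcal T_\kappa$ has spectral radius below 1. By compactness, $\|\mathcal T_\zeta^N\|=O(\eta^N)$ uniformly over $|\kappa|\ge\delta$, once $s$ is small. Also $|e^{-i\zeta\cdot c}|\le e^{O(N^{5/8})}$. This region and the remainder in (B1) thus contribute $O(\eta^N)$. That is negligible, since the main term of (5) is at least $e^{-O(N^{1/4})}$.

For $|\kappa|<\delta$, put $\kappa=u/\sqrt N$. As $u\in V$, we have $u^{\mathrm T}\Sigma\Sigma^+z=u\cdot z$. The terms linear in $u$ therefore cancel, leaving
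$$N\phi(\zeta)-i\zeta\cdot c=-\tfrac12z^{\mathrm T}\Sigma^+z-\tfrac12u^{\mathrm T}\Sigma u+R,\qquad R=O\!\left(\frac{|u|^3+|z|^3}{\sqrt N}\right).$$
By (4) and (B1), the integral over $\Gamma$ equals
$$e^{N\phi(\zeta)}\left[\beta([c])+O\!\left(\frac{|u|+|z|}{\sqrt N}\right)\right].$$

The matrix $\Sigma$ is positive definite on $V$. For small $\delta$ and large $N$ we therefore have $|R|\le\frac14u^{\mathrm T}\Sigma u+1$. Use $|e^R-1|\le|R|e^{|R|}$ and perform the Gaussian integral over $u$. This yields (5), with the error added to $\beta([c])$. The error is also a relative one, because $\min_B\beta>0$. ∎

## Appendix C: Proof of Theorem 3

A probability that vanishes at an interior parameter value has zero derivative there. Hence the score $S=\dot P/P$ of a finite record satisfies
$$\partial_\theta\mathbb E\,G=\mathbb E[SG],\qquad F(T)=\|\mathbb E[S|T]\|_2^2$$
for all statistics $G$ and $T$.

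### 1. Linear growth

This step is the quantum Fisher information bound of Ref. [7], adapted to our assumptions.

Let $\Xi(\theta)\ge0$ be a differentiable matrix with support projection $\Pi$ at the point considered. Positivity forces $(1-\Pi)\dot\Xi(1-\Pi)=0$. Therefore
$$\dot\Xi=\dot RR^\dagger+R\dot R^\dagger,\qquad R=\Xi^{1/2},\qquad\dot R:=(1-\Pi/2)\,\dot\Xi R^+ .$$
Apply this to $\rho_*=RR^\dagger$ and to the Choi matrix of each $\mathcal M_x$. We obtain Kraus operators $M_a$, and operators $\dot M_a$, such that
$$\dot{\mathcal M}_x\rho=\sum_a(\dot M_a\rho M_a^\dagger+M_a\rho\dot M_a^\dagger),$$
where the sum is over the indices belonging to $x$.

Trace preservation makes $\Theta=\sum_aM_a^\dagger\dot M_a$ anti-Hermitian, where now all indices are summed. Subtracting $\operatorname{Tr}(\rho_*\Theta)M_a$ from $\dot M_a$ leaves $\dot{\mathcal M}_x$ unchanged. So we may assume $\operatorname{Tr}\rho_*\Theta=0$.

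Regard $(M_{a_n}\cdots M_{a_1}R)_{a_1\dots a_n}$ as a vector in a direct sum of Hilbert–Schmidt spaces. Let $\Psi_j$ be this vector with a dot on factor $j$, counting $R$ as factor 0. Cauchy–Schwarz, applied to each outcome string, gives $F_n\le4\|\sum_j\Psi_j\|^2$.

The norms $\|\Psi_j\|$ are bounded. For $i<j$,
$$\langle\Psi_i,\Psi_j\rangle=\operatorname{Tr}[\Theta\,\mathcal M^{j-i-1}\sigma]=O(\eta^{j-i}),$$
with $\sigma=\sum_aM_a\rho_*\dot M_a^\dagger$ if $i\ge1$ and $\sigma=R\dot R^\dagger$ if $i=0$. Hence $F_n=O(n)$.

### 2. Proof of part (b)

For $\kappa\in\mathbb R^W$,
$$0\le\|S-\kappa\cdot(C-Np)\|_2^2=F_{N+L-1}-N(2\kappa\cdot\dot p-\kappa^{\mathrm T}\Sigma\kappa)+O(1).\tag{C1}$$
Since $F_n=O(n)$, this forces $\dot p\perp\ker\Sigma$, and
$$f_L=\sup_\kappa\,(2\kappa\cdot\dot p-\kappa^{\mathrm T}\Sigma\kappa)\le\liminf_nF_n/n .\tag{C2}$$
A function of a window is also a function of a longer window, so the supremum is nondecreasing in $L$.

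For the reverse bound we use an approximate form of the superadditivity of Fisher information (compare Ref. [18]). For a possible word $u$, the state $\mathcal M^g\mathcal M_u\rho_*/P(u)$ is supported within the support of $\rho_*$ and is $O(\eta^g)$-close to it. It therefore lies between $(1\pm O(\eta^g))\rho_*$, uniformly in $u$. Consequently, functions of two blocks separated by $g$ symbols have correlation coefficient $O(\eta^g)$, whatever the block lengths.

Take $\kappa_w=\dot p_w/p_w$. Then $\kappa_{Y_j}$ has mean zero and variance $F_L$, and $\kappa\cdot\dot p=F_L$. Split $\sum_j\kappa_{Y_j}$ according to the residue of $j$ modulo $L+g$. Each part has variance at most $\lceil N/(L+g)\rceil F_L(1+O(\eta^g))$. The triangle inequality then gives
$$\kappa^{\mathrm T}\Sigma\kappa\le(L+g)F_L\,(1+O(\eta^g)).$$
Optimizing (C2) over multiples of $\kappa$, we find
$$f_L\ge\frac{F_L}{(L+g)(1+O(\eta^g))}.$$
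With $g=\lceil\sqrt L\rceil$, this shows $\lim_Lf_L\ge\limsup_nF_n/n$. Together with (C2), it proves (b).

### 3. Proof of part (a)

Let $\kappa=\Sigma^+\dot p$ and $G=\kappa\cdot(C-Np)$, so that $\|G\|_2^2=Nf_L+O(1)$. Since $G$ is a function of $C$,
$$F(C)\ge2\,\mathbb E[SG]-\|G\|_2^2=Nf_L+O(1).$$

For the upper bound, fix $L'>L$ and extend the record to length $N+L'-1$. Primes refer to windows of length $L'$. Keeping the first $L$ symbols of each window defines an integer matrix $\mathsf A$ with
$$C=\mathsf AC',\qquad\dot p=\mathsf A\dot p',\qquad\Sigma=\mathsf A\Sigma'\mathsf A^{\mathrm T}.$$
By (C1) and part (b),
$$\|S-G'\|_2^2=N(f-f_{L'})+o(N).\tag{C3}$$
Write $G'-G=\sqrt N\,\xi\cdot z'$, with $\xi=\kappa'-\mathsf A^{\mathrm T}\kappa$. We claim that
$$\|\mathbb E[\xi\cdot z'\,|\,C]\|_2\to0 .\tag{C4}$$

The vector $h=\Sigma'\xi$ satisfies $\mathsf Ah=\dot p-\Sigma\kappa=0$, so it lies in $V'\cap\ker\mathsf A$. This subspace is rational, so it is spanned by the lattice $\Lambda_0'\cap\ker\mathsf A$. For fixed real $t$, choose $h_N=t\sqrt N\,h+O(1)$ in that lattice.

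Translation by $h_N$ preserves admissibility, the class $[c']$ and the value of $\mathsf Ac'$. Consider the ratio
$$\mathcal R_N(c')=\frac{P(C'=c'-h_N)}{P(C'=c')} .$$
Summing over the vectors $c'$ with a given $\mathsf Ac'$ shows that $\mathbb E[\mathcal R_N|C]\le1$. Theorem 1 and (A3) give, uniformly for $|z'|\le\log N$,
$$\log\mathcal R_N=t\,\xi\cdot z'-\tfrac12t^2\,\xi^{\mathrm T}\Sigma'\xi+o(1).$$
Use $\mathcal R_N\ge1+\log\mathcal R_N$ in this region and $\mathcal R_N\ge0$ outside it. By the tail estimate,
$$\mathcal R_N\ge1+t\,\xi\cdot z'-\tfrac12t^2\,\xi^{\mathrm T}\Sigma'\xi-e_N,\qquad\|e_N\|_2\to0 .$$
Conditioning on $C$ and using both signs of $t$, we obtain
$$\limsup_N\|\mathbb E[\xi\cdot z'|C]\|_2\le\tfrac12|t|\,\xi^{\mathrm T}\Sigma'\xi .$$
Letting $t\to0$ proves (C4).

Now write $S=G+(G'-G)+(S-G')$ and condition on $C$. Equations (C3) and (C4) give
$$\limsup_N\sqrt{F(C)/N}\le\sqrt{f_L}+\sqrt{f-f_{L'}} .$$
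Letting $L'\to\infty$ completes the proof. ∎

## Appendix D: Proof of Proposition 1

The record splits into cycles $0^{n-1}y$, where $y$ is a sign. The lengths are independent with law $2^{-n}$, and the bit alternates between cycles. Cycles with a given length $n$ and bit $b$ occur at rate $\nu_n=2^{-n}/4$ per step.

Given the lengths and bits, the signs are independent. A sign is negative with probability $\sin^2n\alpha_b$, where $\alpha_0=\theta$ and $\alpha_1=\alpha$. Put $\tau_{n,b}=\sin^2n\alpha_b\cos^2n\alpha_b$. We restrict to the residual set on which $\theta/\pi$ and $\alpha/\pi$ are irrational and $\sin^2\theta\neq\sin^2\alpha$.

*The full rate is 6.* Suppose the bit and the length of the first cycle are revealed. The score $S^{\rm c}$ is then a sum of centered terms, of variance $4n^2$ for each cycle with $b=0$. Since $\sum_n4n^2\nu_n=6$, the renewal central limit theorem shows that $S^{\rm c}/\sqrt N$ tends to a normal law of variance 6. The second moments also converge, so the squares are uniformly integrable.

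Apart from the first cycle, whose term is bounded in $L^2$, the score $S^{\rm c}$ is a function of the record and the initial bit. The signs of the cycles of length one estimate that bit consistently. Truncating at a large constant therefore approximates $S^{\rm c}/\sqrt N$ in $L^2$ by functions of the record. The true score is the conditional expectation of $S^{\rm c}$ given the record, so $f=6$.

*A bound on $f_L$.* Given $\kappa$, let $d$ be the change in $\kappa\cdot C$ when one sign is switched from $+$ to $-$. It is a function of the *context*, the $2L-2$ neighboring symbols. Let $\mathbb E_{n,b}$ average over contexts, given the length and bit of that cycle. With $\sigma^2=\kappa^{\mathrm T}\Sigma\kappa$, we have
$$|\kappa\cdot\dot p|\le\sum_n2n\nu_n\sqrt{\tau_{n,0}}\;|\mathbb E_{n,0}\,d|,\tag{D1}$$
$$\sum_n\nu_n\tau_{n,0}(\mathbb E_{n,0}\,d)^2\le\sigma^2,\qquad\sum_{n,b}\nu_n\tau_{n,b}\,\mathbb E_{n,b}\,d^2\le L\sigma^2 .\tag{D2}$$

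Equation (D1) is the product rule. The first bound in (D2) is Bessel's inequality for the orthogonal sums of centered signs over cycles with $b=0$ and length $n$. For the second, fix the lengths and bits. Then $\kappa\cdot C$ is a polynomial of degree at most $L$ in independent signs. Its orthogonal expansion shows that the expected variances over single signs sum to at most $L$ times its variance.

Fix an odd prime $n_0$ and a point $(\theta_*,\alpha_*)=(j\pi/n_0,\,j'\pi/n_0)$ with $n_0\nmid jj'$. At this point, for either bit, the sign $+$ is always possible, and the sign $-$ is impossible exactly when $n_0$ divides $n$. So the context laws $\mathbb E_{n_0,0}$ and $\mathbb E_{n_0,1}$ have the same finite support.

Let $(\theta,\alpha)$ approach this point with $|\theta-\theta_*|/|\alpha-\alpha_*|\to0$. Then $\tau_{n_0,0}/\tau_{n_0,1}\to0$. The two context laws have bounded ratio on the common support, and the mass outside it tends to zero. Cauchy–Schwarz and the second bound in (D2) give, uniformly in $\kappa$,
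$$\sqrt{\tau_{n_0,0}}\,|\mathbb E_{n_0,0}\,d|\le O(1)\sqrt{\tau_{n_0,0}\,\mathbb E_{n_0,1}d^2}+o(1)\sqrt{\tau_{n_0,0}\,\mathbb E_{n_0,0}d^2}=o(1)\,\sigma .$$
By the first bound in (D2), the terms of (D1) with $n\ne n_0$ sum to at most $\sigma\sqrt{6-n_0^22^{-n_0}}$. Hence, for each $L$, the inequality
$$f-f_L>n_0^22^{-n_0-1}$$
holds in some open wedge with apex $(\theta_*,\alpha_*)$, at all points of our residual set.

*Conclusion.* Given $\ell$, choose for each such apex an $L\ge\ell$ with $\epsilon_L<n_0^22^{-n_0-1}$, and take its wedge. The apices are dense, so the union $O_\ell$ of these wedges is open and dense. By Baire's theorem, $\bigcap_\ell O_\ell$ meets the residual set. At any point of the intersection, $f-f_L>\epsilon_L$ for infinitely many $L$. ∎
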